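\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}[1]{\|#1\|_{\mathrm{ND}}}

\begin{document}

\title[Multilinear Oscillatory Integrals]{Multilinear Oscillatory Integrals\\ and Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit decay rate for multilinear oscillatory integrals with nondegenerate polynomial phases, for any number of real linear mappings satisfying a pairwise transversality condition. The rate is given by a transcendence measure of the coefficients of the mappings, and is quasipolynomial for almost all coefficients. For a family of four mappings of $\R^4$, the same measure also gives a lower bound.
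\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_j:\R^m\to\R^{\kappa_j}$, $1\le j\le n$, be surjective linear mappings with nullspaces $V_j$, where $1\le\kappa_j\le m-1$. Fix $\varphi\in C_c^\infty(\R^m)$ and write $e(t)=e^{2\pi it}$. For a real polynomial $P$ and bounded Borel functions $f_j$, set
\[
I(P;f_1,\dots,f_n)=\int_{\R^m}e(P(x))\prod_{j=1}^nf_j(\pi_j(x))\,\varphi(x)\,dx.
\]
One calls $P$ \emph{degenerate} if $P=\sum_jQ_j\circ\pi_j$ for some polynomials $Q_j$. Such a phase can be absorbed into the functions $f_j$. We therefore measure a phase by $\nd{P}$, its distance from the degenerate polynomials in the norm given by the largest coefficient. The problem, raised by Christ, Li, Tao, and Thiele \cite{cltt}, is to decide whether $I$ decays as $\nd P$ grows, and how fast.

A bound $O(\nd P^{-\gamma})$ is proved in \cite{cltt} when all $\kappa_j=m-1$, and when all $\kappa_j=1$, $n<2m$, and the mappings are in general position. Christ \cite{reduction} obtained such a bound for mappings in general position which satisfy
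\begin{equation}\label{old}
2\max_j\kappa_j+\sum_j\kappa_j\le2m.
\end{equation}
Other configurations are treated in \cite{cos} and \cite{dmv}. For an unrestricted number of mappings with rational coefficients, Christ \cite{sublevel} proved that the associated sublevel sets are small, at an unspecified rate derived from Szemer\'edi's theorem. He asked what the true rate is, and whether rationality is needed.

This paper gives a rate, both for the integrals and for the sublevel sets, under the following hypothesis.

\medskip\noindent
\textbf{(H)} \emph{Whenever $i\ne j$, either $V_i+V_j=\R^m$, or one of $V_i,V_j$ contains the other, or one of them is a line.}
\medskip

\noindent
There is no restriction on $n$, and none on the arithmetic of the coefficients. Hypothesis (H) holds whenever every $\kappa_j$ is $1$ or $m-1$, and hence for every family in $\R^3$. It also holds for generic mappings with $\kappa_i+\kappa_j\le m$ for all $i\neq j$, a condition much weaker than \eqref{old}.

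The rate depends on the coefficients in the following way.

\begin{definition}
Let $\alpha\in\R^r$ and $T\ge1$. A polynomial $q\in\Z[t_1,\dots,t_r]$ has \emph{size} at most $T$ if its degree is at most $T$ and its coefficients are at most $e^T$ in absolute value. Let $\omega_\alpha(T)$ be the least nonzero value of $|q(\alpha)|$ for such $q$. For $R>0$ put
\[
\tau_\alpha(R)=\min\big\{T\ge1:\ e^T\ge R\ \text{ or }\ \omega_\alpha(T)\le1/R\big\},
\]
and put $\tau_\alpha(0)=1$.
\end{definition}

Only finitely many polynomials have a given size, so $\tau_\alpha(R)\to\infty$ as $R\to\infty$.

\begin{theorem}\label{thm:main}
Assume {\rm(H)}. Let $\alpha\in\R^r$ be such that all matrix entries of the $\pi_j$ lie in $\Z[\alpha]$. For each $D\ge1$ there exist $C,c>0$ such that for all real polynomials $P$ of degree at most $D$,
\begin{equation}\label{main}
|I(P;f_1,\dots,f_n)|\le C\exp\big(-\tau_\alpha(\nd P)^c\big)\prod_j\|f_j\|_\infty .
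\end{equation}
\end{theorem}

One can always take $\alpha$ to be the list of all the entries. Recall that $\alpha$ has \emph{finite transcendence type} if $\omega_\alpha(T)\ge\exp(-CT^C)$ for some $C$ and all $T$. Equivalently, $\tau_\alpha(R)\ge c(\log R)^c$ for some $c>0$ and all $R\ge1$. Algebraic points have this property by Liouville's inequality, and so do the numbers $e$ and $\pi$ \cite{waldschmidt}.

\begin{corollary}\label{cor:quasi}
If in addition $\alpha$ has finite transcendence type, then
\[
|I(P;f_1,\dots,f_n)|\le C\exp\big(-(\log(2+\nd P))^c\big)\prod_j\|f_j\|_\infty.
\]
For any $n$ and any $\kappa_1,\dots,\kappa_n$ with $\kappa_i+\kappa_j\le m$ whenever $i\ne j$, this holds for almost every $(\pi_1,\dots,\pi_n)$.
\end{corollary}

\begin{corollary}\label{cor:sub}
Under the hypotheses of Theorem~\ref{thm:main}, for every bounded $B\subset\R^m$ there exist $C,c>0$ such that for all $P$ of degree at most $D$ and all real Borel functions $g_j$,
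\[
\Big|\Big\{x\in B:\ \big|P(x)-\sum_jg_j(\pi_j(x))\big|\le1\Big\}\Big|\le C\exp\big(-\tau_\alpha(\nd P)^c\big).
\]
\end{corollary}

The function $\tau_\alpha$ is not an artifact of the proof. For $\alpha\in\R\setminus\{0,1\}$ consider the linear forms
\[
\ell_1(v)=v_1,\qquad\ell_2(v)=v_2,\qquad\ell_3(v)=v_1+v_2,\qquad\ell_4(v)=v_1+\alpha v_2
\]
on $\R^2$. For $(x,y)\in\R^2\times\R^2$ put
\[
\pi_j(x,y)=(\ell_j(x),\ell_j(y)),\qquad P_0(x,y)=(x_1+\alpha x_2)\,y_2.
\]
Suppose that $\varphi\ge0$ and $\varphi(0)>0$. Let $\Lambda_\alpha(\lambda)$ be the supremum of $|I(\lambda P_0;f_1,\dots,f_4)|$ over all $f_j$ bounded by $1$.

\begin{theorem}\label{thm:example}
For every real $\alpha\ne0,1$ there exist $C,c>0$ such that for all $\lambda\ge2$,
\[
c\exp\big(-C\tau_\alpha(\lambda)\big)\le\Lambda_\alpha(\lambda)\le C\exp\big(-\tau_\alpha(\lambda)^c\big).
\]
In particular, $\Lambda_\alpha(\lambda)=O(\exp(-(\log\lambda)^c))$ for some $c>0$ if and only if $\alpha$ has finite transcendence type.
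\end{theorem}

Thus $\log(1/\Lambda_\alpha)$ and $\tau_\alpha$ are each bounded by a power of the other. If $\alpha$ is transcendental, the pigeonhole principle gives $\tau_\alpha(\lambda)=O(\sqrt{\log\lambda})$. For almost every $\alpha$ and all large $\lambda$ we therefore have
\[
\exp(-C\sqrt{\log\lambda})\le\Lambda_\alpha(\lambda)\le\exp(-(\log\lambda)^c).
\]
So the bound in the first sentence of Corollary~\ref{cor:quasi} is of the right type.

These results fall short of a complete solution in two respects. We do not determine the best exponent $c$; in the cases covered by \cite{cltt} and \cite{reduction}, the bounds of those papers are stronger than \eqref{main}. We also prove nothing for families which violate (H), such as many generic two-dimensional nullspaces in $\R^5$. In such families two of the $f_j$ can share an arbitrary factor, and the control by Gowers norms in \S\ref{sec:replace} fails.

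The proof first replaces each $f_j$ by a nilsequence, using the inverse theorem of Leng, Sah, and Sawhney \cite{lss}. It then lowers the step of the nilpotent group, one unit at a time, using Leng's equidistribution theorem \cite{leng}. Each application of that theorem yields approximate linear relations among the frequencies of the different $f_j$. Our main task is to make these relations exact while each $f_j$ remains a function of $\pi_j(x)$ alone. This requires the solution of a linear system over $\Z[\alpha]$, and is the only place where $\omega_\alpha$ enters.

Several ingredients have earlier sources. Christ \cite{sublevel} suggested applying inverse theorems to this problem. Green and Tao \cite{gtreg} and Altman \cite{altman} used nilsequences in the related true complexity problem for rational forms, and Walker \cite{walker} controlled real linear systems by Gowers norms. Replacing the $f_j$ one at a time by structured functions goes back to \cite{cltt} and \cite{reduction}. The example is influenced by the sets $A$ with small $A+\alpha A$ of Konyagin and \L aba \cite{kl}, and by the bracket polynomials with which Manners \cite{manners} showed that true complexity bounds depend on the coefficients.

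Constants $C,c\in(0,\infty)$ may change from line to line. They depend on $\{\pi_j\}$, $\alpha$, $D$, and bounds for the support and the $C^{m+1}$ norm of $\varphi$. We write $\omega,\tau$ for $\omega_\alpha,\tau_\alpha$. If $q$ has size at most $T$, then $q^N$ has size at most $(r+1)NT$. Hence for each positive integer $N$,
\begin{equation}\label{taupower}
\tau(R^N)\le(r+1)N\,\tau(R).
\end{equation}

\section{An Example}\label{sec:example}

We begin with Theorem~\ref{thm:example}, because it displays the relations which the general argument must control. The four nullspaces are pairwise transverse. The operator $\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1}$ annihilates every degenerate polynomial and maps $P_0$ to $1$. So $\nd{P_0}>0$, and the upper bound follows from Theorem~\ref{thm:main} and \eqref{taupower}.

For the lower bound, put $(c_1,c_2,c_3,c_4)=(\alpha-1,\ \alpha-\alpha^2,\ -\alpha,\ 1)$. Then
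\begin{equation}\label{gauge}
\sum_{j=1}^4c_j\,\ell_j(x)\,\ell_j(z)=0\qquad\text{for all }x,z\in\R^2.
\end{equation}
If $\Theta:\R\to\R$ were additive and satisfied $\Theta(\alpha v)-\alpha\Theta(v)=v$, this would give $P_0=\sum_jc_j\ell_j(x)\Theta(\ell_j(y))$. No measurable function has these two properties. But a small value of $q(\alpha)$ produces one which nearly has them on a large set.

Fix $a>0$ such that $\varphi\ge c$ on $[-a,a]^4$, and let $T=\tau(\lambda)$. If $e^T\ge\lambda$, use indicator functions to restrict the integral to the part of this cube where $|y_2|\le c/\lambda$. This gives $\Lambda_\alpha(\lambda)\ge c/\lambda\ge ce^{-T}$.

Otherwise there is a polynomial $q(t)=\sum_{i=0}^dq_it^i$ of size at most $T$ with $0<|q(\alpha)|\le1/\lambda$. Let $N=A\lambda$, where $A$ is a large constant. Let $\theta_i(v)\in(-\frac12,\frac12]$ be congruent to $N\alpha^iv$ modulo $1$. Write
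\[
q(t)-q(\alpha)=(t-\alpha)\sum_{i<d}b_it^i,\qquad\Theta(v)=\sum_{i<d}b_i\theta_i(v).
\]
The number $k(v)=\sum_{i\le d}q_i\theta_i(v)-Nq(\alpha)v$ is an integer, and $|k(v)|\le e^{CT}$ for $|v|\le a$. Since $\theta_i(\alpha v)=\theta_{i+1}(v)$,
\begin{equation}\label{derivation}
\begin{aligned}
\Theta(\alpha v)-\alpha\Theta(v)&=\sum_{i\le d}q_i\theta_i(v)-q(\alpha)\theta_0(v)\\
&=Nq(\alpha)\big(v-N^{-1}\theta_0(v)\big)+k(v).
\end{aligned}
\end{equation}

The set of $v\in[-a,a]$ with $|\theta_i(v)|<\frac14$ for all $i\le d$ has measure at least $4^{-d-1}a$. To see this, divide $(\R/\Z)^{d+1}$ into half-open boxes of side $\frac14$, choose a box whose preimage in $[0,a]$ has largest measure, and translate that preimage by one of its own points. This set therefore has a subset $Y$, of measure at least $ce^{-CT}$, on which $k$ takes a single value $k_0$.

If $y_1,y_2\in Y$, no carries occur, so that
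\[
\Theta(y_1+y_2)=\Theta(y_1)+\Theta(y_2),\qquad\Theta(y_1+\alpha y_2)=\Theta(y_1)+\Theta(\alpha y_2).
\]
Define
\[
g_j(u,v)=\frac{c_j\,u\,\Theta(v)}{Nq(\alpha)}\quad(j\le3),\qquad g_4(u,v)=\frac{u\,(\Theta(v)-k_0)}{Nq(\alpha)}.
\]
By \eqref{derivation}, and by \eqref{gauge} with $z=(\Theta(y_1),\Theta(y_2))$,
\[
P_0(x,y)-\sum_jg_j(\pi_j(x,y))=N^{-1}\ell_4(x)\,\theta_0(y_2)\qquad\text{for }y\in Y^2.
\]
Take $f_j=e(-\lambda g_j)$, and multiply $f_1$ and $f_2$ by the indicator function of $[-a,a]\times Y$. The total phase is $O(1/A)$ on the support of the integrand. For large $A$ the real part of the integral is thus at least $c|Y|^2\ge ce^{-CT}$. \qed

\section{Reduction to nilsequences}\label{sec:reduction}

Let $0<\delta\le\frac1{10}$ and $K=\log(1/\delta)$. We call a quantity \emph{polylogarithmic} if it is at most $K^C$, \emph{moderate} if it is at most $\exp(K^C)$, and \emph{nonnegligible} if its reciprocal is moderate. A moderate number raised to a polylogarithmic power is moderate. The exponent $C$ in a conclusion may depend on those in the hypotheses. Every iteration below has a bounded number of steps, so these exponents remain bounded.

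Put $s=(n+D)^2$. All Lie algebras are real and nilpotent of step at most $s$. The simply connected groups of $\fg,\fh$ are denoted by $G,H$, and the lower central series of $\fg$ by $\fg=\fg_{(1)}\supset\fg_{(2)}\supset\cdots$. Let $b$ be a common denominator for the coefficients of order at most $s$ in the Baker--Campbell--Hausdorff (BCH) formula.

\begin{definition}
A \emph{frame} for $\fg$ is a basis $X_1,\dots,X_d$ whose structure constants lie in $b\Z$, and which satisfies $[\fg,X_l]\subset\operatorname{span}(X_{l+1},\dots,X_d)$ for each $l$. It is \emph{moderate} if $d$ is polylogarithmic and the structure constants are moderate.

Integer vectors, integer functionals, and the maximum norm $|X|$ refer to coordinates in the frame. A subspace of $\fg$ is \emph{moderate} if it is spanned by integer vectors of moderate norm.
\end{definition}

By BCH, the exponentials of the integer vectors form a group $\Gamma$. By induction on $l$, each element of $G$ is uniquely a product $\exp(t_1X_1)\cdots\exp(t_dX_d)$, and it lies in $\Gamma$ if and only if all $t_l\in\Z$. Likewise, each element of $G$ can be written as
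\begin{equation}\label{domain}
a\gamma,\qquad\text{where }\gamma\in\Gamma,\quad a=\exp(t_1X_1)\cdots\exp(t_dX_d),\quad t\in[0,1)^d.
\end{equation}
By Cramer's rule, a moderate subspace is the common kernel of polylogarithmically many integer functionals of moderate norm, and conversely.

\begin{definition}
Let $\fh$ be a subalgebra of $\fg$. A function $F:H\to\C$ is \emph{tame} if for some moderate $M$,
\[
|F(h)|\le M,\qquad F(h\gamma)=F(h),\qquad|F(\exp(X)h)-F(h)|\le M|X|
\]
for all $h\in H$, $\gamma\in\Gamma\cap H$, and $X\in\fh$.
\end{definition}

A map into $G$ is \emph{polynomial of degree at most $k$} if its logarithm is. No bound is imposed on the coefficients.

\begin{definition}
Let $\fg=\fg_1\oplus\dots\oplus\fg_n$ be a direct sum of Lie algebras. A polynomial $X:\R^m\to\fg$ is \emph{split} if $X(x)=\sum_jX^{(j)}(\pi_j(x))$ for some polynomials $X^{(j)}:\R^{\kappa_j}\to\fg_j$. A map $g:\R^m\to G$ is split if $\log g$ is split.
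\end{definition}

Split maps form a group under pointwise multiplication. This group contains the constants and is preserved by the substitutions $x\mapsto x_0+\rho x$. Its relevance is that
\begin{equation}\label{splitdeg}
\xi(\log g)\ \text{is degenerate whenever $g$ is split and $\xi\in\fg^*$.}
\end{equation}

The next two propositions are proved in \S\ref{sec:replace} and \S\ref{sec:induction}, respectively.

\begin{proposition}\label{prop:replace}
Suppose that $V_i+V_j=\R^m$ whenever $i\ne j$, that $|f_j|\le1$, and that $|I(P;f_1,\dots,f_n)|\ge\delta$. Then there exist Lie algebras $\fg_j$ with moderate frames, tame functions $F_j$ on $G_j$, and polynomial maps $g_j:\R^{\kappa_j}\to G_j$ of degree at most $s$, such that
\[
|I(P;F_1\circ g_1,\dots,F_n\circ g_n)|
\]
is nonnegligible.
\end{proposition}

\begin{proposition}\label{prop:induction}
Let each $\fg_j$ have a moderate frame, and give $\fg=\bigoplus_j\fg_j$ the union of these frames. Let $F$ be tame on $G$. Let $g:\R^m\to G$ be a split map and $p$ a real polynomial, both of bounded degree. If
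\begin{equation}\label{large}
\Big|\int_{[0,1]^m}e(p(x))\,F(g(x))\,dx\Big|\quad\text{is nonnegligible,}
\end{equation}
then $\nd p\le(e^T/\omega(T))^C$ for some polylogarithmic $T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|f_j|\le1$ and $I\neq0$. Let $\delta=\min(|I|,\frac1{10})$. It suffices to show that
\begin{equation}\label{goal}
\nd P\le(e^T/\omega(T))^C\quad\text{for some polylogarithmic }T.
\end{equation}
Indeed, let $R=\nd P$. By \eqref{goal}, either $e^T\ge R^{1/2C}$ or $\omega(T)\le R^{-1/2C}$. Thus $\tau(R^{1/2C})\le T$. By \eqref{taupower}, $\tau(R)$ is at most a constant power of $\log(1/\delta)$, which gives \eqref{main}.

Suppose first that the nullspaces are pairwise transverse. Apply Proposition~\ref{prop:replace}, and put $F=\bigotimes_jF_j$ and $g=(g_j\circ\pi_j)_j$. Partition the support of $\varphi$ into cubes of a nonnegligible side $\rho$, so small that replacing $\varphi$ by a constant on each cube changes the integral by at most half its modulus. On one cube $x_0+\rho[0,1]^m$ the average of $e(P)F(g)$ is then nonnegligible. Proposition~\ref{prop:induction} applies to $p(x)=P(x_0+\rho x)$. Since $\nd P\le C\rho^{-D}\nd p$, we obtain \eqref{goal}.

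Now assume only (H). If $V_i\subset V_j$ with $i\ne j$, absorb $f_j$ into $f_i$ and delete the index $j$. This does not change the space of degenerate polynomials. After finitely many deletions, the nullspaces consist of distinct lines $\R v_1,\dots,\R v_\nu$, together with a pairwise transverse family $\{V_j:j\in J\}$ none of whose members contains any $v_i$. If $J$ is empty, Theorem~2.2 of \cite{cltt} gives a bound $O(\nd P^{-\gamma})$, which implies \eqref{main}. So let $J\ne\emptyset$, and let $\|\cdot\|_J$ denote the distance from the polynomials which are degenerate relative to $\{\pi_j:j\in J\}$.

Write $\Delta_h$ for the composition of the difference operators with increments $h_1v_1,\dots,h_\nu v_\nu$. Applying the Cauchy--Schwarz inequality once along each line gives
\[
\int_{|h|\le C}\Big|\int e(\Delta_hP)\prod_{j\in J}(f_{j,h}\circ\pi_j)\,\varphi_h\,dx\Big|\,dh\ge c\delta^{2^\nu}.
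\]
Here $f_{j,h}$ and $\varphi_h$ are products of translates of $f_j$ and $\varphi$, respectively, and of their conjugates. Choose $h$ for which the inner integral and all the $|h_i|$ are at least $c\delta^{2^\nu}$. By the transverse case, $\|\Delta_hP\|_J$ obeys the bound in \eqref{goal}.

Let $L=\partial_{v_1}\cdots\partial_{v_\nu}$. On polynomials of degree at most $D$ we have $\Delta_h=h_1\cdots h_\nu U_hL$, where $U_h$ is a differential operator with bounded constant coefficients and constant term $1$. Its inverse has the same form, and so preserves degeneracy. Hence $\|LP\|_J$ also obeys the bound in \eqref{goal}.

It remains to see that $\nd P\le C\|LP\|_J$. The space of phases has finite dimension, so it suffices to show that $P$ is degenerate whenever $LP=\sum_{j\in J}Q_j\circ\pi_j$. Each $\pi_j(v_i)$ is nonzero, and a nonzero constant coefficient operator is surjective on polynomials. So $Q_j\circ\pi_j=L(\tilde Q_j\circ\pi_j)$ for some polynomials $\tilde Q_j$, and $L$ annihilates $P-\sum_j\tilde Q_j\circ\pi_j$. Finally, $\ker L=\sum_i\ker\partial_{v_i}$ on polynomials. This is the dual form, degree by degree, of the identity $(v_1\cdots v_\nu)=\bigcap_i(v_i)$ between ideals of the symmetric algebra of $\R^m$. Thus $P$ is degenerate.
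\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
The first assertion is immediate. When $\kappa_i+\kappa_j\le m$, the nullspaces are pairwise transverse for almost all matrices. So we need only check that almost every $\alpha\in\R^r$ has finite transcendence type.

Let $T$ be a positive integer and $0<\rho<1$. If a polynomial in one variable has degree at most $T$ and leading coefficient $a$, then its modulus is at least $|a|\rho^T$ outside a set of measure $2T\rho$. By induction on $r$, a nonzero integer polynomial $q$ of size at most $T$ satisfies $|q|\ge\rho^{rT}$ on a fixed cube, outside a set of measure $CT\rho$. There are at most $\exp(CT^{r+1})$ such $q$. Take $\rho=\exp(-T^{r+2})$ and apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Choose $\varphi\ge\mathbf 1_B$. Choose an integrable function $\psi\ge\mathbf 1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. The measure in question is at most
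\[
C\int_{-1}^1\big|I(tP;e(-tg_1),\dots,e(-tg_n))\big|\,dt.
\]
Let $R=\nd P$. Use the trivial bound where $|t|\le R^{-1/2}$, and use \eqref{main} and \eqref{taupower} elsewhere.
\end{proof}

\section{Proof of Proposition~\ref{prop:replace}}\label{sec:replace}

We use the conventions of \cite{gt}, \cite{leng}, and \cite{lss}. A nilmanifold $G/\Gamma$ of degree $k$ comes with a filtration $\fg=\fg^0=\fg^1\supset\dots\supset\fg^{k+1}=0$ satisfying $[\fg^i,\fg^j]\subset\fg^{i+j}$. It also comes with a Mal'cev basis $X_1,\dots,X_d$. This means that $[\fg,X_l]\subset\operatorname{span}(X_{l+1},\dots,X_d)$, that each $\fg^i$ is spanned by a final segment of the basis, and that $\Gamma$ consists of the products $\prod_l\exp(t_lX_l)$ with $t\in\Z^d$. The complexity is at most $M$ if the structure constants are rationals of height at most $M$.

Lipschitz norms refer to the largest right-invariant metric in which $\prod_l\exp(t_lX_l)$ lies within $\max_l|t_l|$ of the identity. The polynomial sequences for the filtration are the maps $y\mapsto\exp(\sum_\beta y^\beta Z_\beta)$ with $Z_\beta\in\fg^{|\beta|}$, restricted to integer points $y$.

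\begin{theorem}[Leng, Sah, and Sawhney {\cite[Theorem 1.2]{lss}}]\label{thm:lss}
Let $t\ge2$ and $0<\eps<\frac12$. Suppose that $f:\{1,\dots,N\}\to\C$ is bounded by $1$ and that $\|f\|_{U^t[N]}\ge\eps$. Then there exist a nilmanifold $G/\Gamma$ of degree $t-1$, dimension at most $d$, and complexity at most $M$, a function $F$ on $G/\Gamma$ of Lipschitz norm at most $M$, and a polynomial sequence $g$, such that
\[
\big|\E_{1\le y\le N}\,f(y)F(g(y)\Gamma)\big|\ge1/M.
\]
Here $d\le\log(10/\eps)^{C_t}$ and $M\le\exp(\log(10/\eps)^{C_t})$.
\end{theorem}

We show how to replace $f_1$ by a function $F_1\circ g_1$ of the required form, keeping the integral nonnegligible. The new function can be normalized to be bounded by $1$, and the same argument then applies to $f_2,\dots,f_n$ in turn. Write $\kappa=\kappa_1$ and $t=n+D$.

Define $u$ on $\R^\kappa$ by the identity $I(P;f,f_2,\dots,f_n)=\int fu$. It is supported in a fixed cube and bounded by a constant $C_0$, and $\int|u|\ge\delta$. Hence $v=\bar u/C_0$ satisfies
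\[
|I(P;v,f_2,\dots,f_n)|\ge c\delta^2.
\]
Let $v_N$ be obtained by averaging $v$ over the cubes $N^{-1}(y+[0,1)^\kappa)$, $y\in\Z^\kappa$, and let $v_N[y]$ be its value on such a cube. Then $v_N\to v$ in $L^1$, so the same lower bound holds for $v_N$ when $N$ is large. All bounds below are independent of $N$.

\subsection*{Control by a Gowers norm}
Choose linear right inverses $\sigma_1,\dots,\sigma_t$ of $\pi_1$ such that $\sigma_j$ takes values in $V_j$ for $2\le j\le n$. This is possible because $\pi_1(V_j)=\R^\kappa$. In the integral, substitute $x+N^{-1}\sum_i\sigma_i(h_i)$ for $x$, and average over $h_1,\dots,h_t\in\{0,\dots,N-1\}^\kappa$. The variable $x$ stays in a fixed compact set.

For $j\ge2$ the factor involving $f_j$ is now independent of $h_j$. Since $t>D$, every monomial of the phase omits some $h_i$. Expand $\varphi$ by Fourier inversion; each resulting character is a product of functions of the individual $h_i$. Fixing $x$ and the frequency, we find $y_0\in\Z^\kappa$ with $|y_0|\le CN$ and
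\[
\Big|\E_h\ v_N[y_0+h_1+\dots+h_t]\prod_{i=1}^tB_i(h)\Big|\ge c\delta^2,
\]
where $|B_i|\le1$ and $B_i$ is independent of $h_i$.

All the lattice points which occur here, and the support of $v_N[\cdot]$, lie in a box of side less than some integer $N_1\le CN$. The linear map $\ell(y)=\sum_{a=1}^\kappa N_1^{a-1}y_a$ is injective on that box. Use $\ell$ to transfer the average to $\Z$, and then to a cyclic group of order $CN_1^\kappa$ large enough to prevent wraparound. The restriction on the range of each $h_i$ can be absorbed into some $B_{i'}$ with $i'\ne i$.

Now $t$ applications of the Cauchy--Schwarz inequality eliminate the $B_i$. They show that the transferred function has $U^t$ norm at least $c\delta^2$. Theorem~\ref{thm:lss} therefore gives a nilmanifold $G/\Gamma$ of degree $t-1$, polylogarithmic dimension, and moderate complexity, a function $F$ of moderate Lipschitz norm, and a polynomial sequence $g$ on $\Z^\kappa$, for which
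\[
N^{-\kappa}\Big|\sum_{y\in\Z^\kappa}v_N[y]\,F(g(y)\Gamma)\Big|
\]
is nonnegligible. Fix a nonzero function $\psi\in C_c^\infty((0,1)^\kappa)$ with $0\le\psi\le1$, and put
\[
\chi(w)=\sum_{y\in\Z^\kappa}\psi(Nw-y)\,F(g(y)\Gamma).
\]
Then $|\int v_N\chi|$ is nonnegligible. Since $\|\chi\|_\infty$ is moderate, the same is true of $|\int v\chi|$ once $N$ is large enough. That is, $|I(P;\bar\chi,f_2,\dots,f_n)|$ is nonnegligible.

\subsection*{Passage to a real variable}
It remains to write $\chi=\tilde F\circ\tilde g$, with $\tilde F$ tame and $\tilde g$ polynomial on $\R^\kappa$. We use a variant of the standard semidirect product construction; compare \cite[Appendix C]{gtz}.

Let $\fp$ be the Lie algebra of polynomials $\sum_\beta y^\beta Z_\beta$ on $\R^\kappa$ with $Z_\beta\in\fg^{|\beta|}$. It is invariant under translations. The group $\exp\fp$ consists of maps $\R^\kappa\to G$, and it contains the polynomial extension of $g$. Form $\tilde G=\R^\kappa\ltimes\exp\fp$, with the product
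\[
(z,\theta)(z',\theta')=\big(z+z',\ \theta(\cdot-z')\,\theta'\big).
\]

As a basis of its Lie algebra take first the unit vectors $e_a$ of $\R^\kappa$. Then take the monomials $y^\beta X_l$ with $X_l\in\fg^{|\beta|}$, ordered by increasing $l$ and, for equal $l$, by decreasing $|\beta|$. A bracket with any basis element lies in the span of later elements. Give $e_a$ the weight $1$, and give $y^\beta X_l$ the weight $ti-|\beta|$, where $i\ge1$ is the largest index with $X_l\in\fg^i$. These weights lie in $[1,t^2]$ and are superadditive under brackets. So the step is at most $t^2=s$.

Define
\[
\tilde F(z,\theta)=\sum_{y\in\Z^\kappa}\psi(z-y)\,F(\theta(y)\Gamma),\qquad\tilde g(w)=(Nw,1)(0,g).
\]
Then $\chi=\tilde F\circ\tilde g$, and by BCH the map $\tilde g$ is polynomial of degree at most $s$.

The function $\tilde F$ is invariant under right multiplication by the exponential of each basis element, since $\exp(y^\beta X_l)\in\Gamma$ for $y\in\Z^\kappa$. Left multiplication by $\exp(\rho e_a)$ translates $z$ by $\rho e_a$. Left multiplication by $\exp(\rho y^\beta X_l)$ multiplies $\theta(y)$ on the left by $\exp(\rho(y-z)^\beta X_l)$, and only the terms with $|y-z|\le1$ contribute to $\tilde F$. In either case $\tilde F$ changes by at most a moderate multiple of $|\rho|$. The Lie product formula extends this estimate to all one-parameter subgroups.

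Finally, multiply every basis element by $b$ times a common denominator of the structure constants. The result is a moderate frame. Its lattice is generated by the exponentials of its elements, so $\tilde F$ is tame. Take $g_1=\tilde g$, and let $F_1$ be the complex conjugate of $\tilde F$. \qed

\section{The inductive step}\label{sec:induction}

We now prove Proposition~\ref{prop:induction}. The following is the main theorem of \cite{leng}; see also \cite[Theorem 5.2]{lss}. A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subset\Z$. We measure characters by their integer coordinates in the Mal'cev basis. Other customary normalizations differ from this by factors $M^{d^{O(1)}}$, which do not affect the statement. For $u(y)=\sum_\beta a_\beta\binom y\beta$, put
\[
\|u\|_{C^\infty[N]}=\max_{\beta\ne0}N^{|\beta|}\operatorname{dist}(a_\beta,\Z).
\]

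\begin{theorem}[Leng]\label{thm:leng}
Let $G/\Gamma$ be a nilmanifold of degree $k$, dimension $d$, and complexity at most $M$, where $M>10$ and $G$ has step $\sigma$. Let $F$ have Lipschitz norm at most $M$. Suppose that $F(zx)=e(\xi(z))F(x)$ for all $z\in G_{(\sigma)}$, where $\xi$ is a nonzero integer character of $G_{(\sigma)}$ of norm at most $M$. Let $g$ be a polynomial sequence on $\Z^m$ with
\[
\big|\E_{y\in\{1,\dots,N\}^m}F(g(y)\Gamma)\big|\ge1/M.
\]
Put $M'=M^{Cd^C}$, where $C=C(k,m)$. Then either $N\le M'$, or there exist at most $d$ horizontal characters $\eta_i$, of norm at most $M'$, with the following properties. Each satisfies $\|\eta_i\circ g\|_{C^\infty[N]}\le M'$, and $\xi$ vanishes on all commutators $[\cdots[w_1,w_2],\dots,w_\sigma]$ of elements of $\bigcap_i\ker\eta_i$.
\end{theorem}

In what follows $\fg$ has a fixed moderate frame, $\fh\subset\fg$ is a moderate subalgebra, and $\fn$ is a moderate ideal of $\fh$. Since $\exp\fn$ is normal in $H$, left and right invariance under $\exp\fn$ are equivalent.

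\begin{lemma}\label{lem:frame}
The algebra $\fh/\fn$ has a moderate frame which consists of the images of integer vectors of $\fh$ of moderate norm, and in which each term of the lower central series is spanned by a final segment.
\end{lemma}

\begin{proof}
Each $\fh_{(i)}$ is spanned by iterated brackets of the given spanning vectors of $\fh$. These brackets are integer vectors of moderate norm. Select from them a basis modulo $\fn$ adapted to the lower central series. By Cramer's rule its structure constants are moderate rationals with a moderate common denominator. Multiply each vector by $b$ times that denominator.
\end{proof}

Next we transfer Theorem~\ref{thm:leng} to real variables. Call a polynomial on $\R^m$ \emph{slow} if its nonconstant coefficients are moderate.

\begin{lemma}\label{lem:step}
Suppose that $\fh/\fn$ has step at most $\sigma$, where $\sigma\ge1$. Let $F$ be tame on $H$ and invariant under $\exp\fn$. Let $g:\R^m\to H$ and $p:\R^m\to\R$ be polynomial of bounded degree, and assume \eqref{large}. Then at least one of the following holds.
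\begin{enumerate}
\item[(i)] For some $\xi\in\fg^*$, the polynomial $p+\xi(\log g)$ is slow.
\item[(ii)] $\sigma\ge2$, and there exist a tame function $F_1$ on $H$ and polylogarithmically many integer functionals $\eta_i\in\fg^*$ of moderate norm with these properties. Each $\eta_i$ vanishes on $[\fh,\fh]+\fn$, and each $\eta_i(\log g)$ is slow. The function $F_1$ satisfies \eqref{large} and is invariant under $\exp(\fn+\fh'_{(\sigma)})$, where $\fh'=\fh\cap\bigcap_i\ker\eta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma\ge2$ and the step is less than $\sigma$, then (ii) holds with $F_1=F$ and no functionals. So we may assume that either $\sigma=1$ or the step is exactly $\sigma$.

Give $\bar H=H/\exp\fn$ the frame of Lemma~\ref{lem:frame}, with lattice $\bar\Gamma$. Then $F$ descends to a tame function on $\bar H$. The subgroup $Z=\bar H_{(\sigma)}$ is central, and $Z/(Z\cap\bar\Gamma)$ is a torus of polylogarithmic dimension. For an integer character $\xi$ of $Z$ put
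\[
F_\xi(h)=\int_{Z/(Z\cap\bar\Gamma)}F(zh)\,e(-\xi(z))\,dz.
\]
These functions are tame. Convolution in $z$ with a product of Fej\'er kernels of moderate order approximates $F$ uniformly, to within any prescribed nonnegligible error. The approximant is a combination of moderately many $F_\xi$, with coefficients in $[0,1]$. Hence \eqref{large} holds with $F$ replaced by some $F_\xi$, where $|\xi|$ is moderate.

If $\sigma=1$, then $F_\xi(h)=F_\xi(1)\,e(\xi(\log h))$. For a real polynomial $u$ of degree at most $k$ with largest nonconstant coefficient $A$ in absolute value, one has $|\int_{[0,1]^m}e(u)|\le CA^{-1/k}$; see \cite{ccw}. So (i) holds, after $\xi$ is pulled back to $\fh$ and extended to $\fg$.

Let $\sigma\ge2$, and put $F_1=F_\xi$. If $\xi=0$, then (ii) holds with no functionals. Otherwise we apply Theorem~\ref{thm:leng} to the group $G^*=\R\times\bar H$, the lattice $\Z\times\bar\Gamma$, the function $(t,h)\mapsto e(t)F_\xi(h)$, and the sequence
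\[
y\mapsto\big(p(y/N),\ g(y/N)\exp\fn\big).
\]
If $k\ge1$ bounds the degrees of $p$ and $g$, this sequence is polynomial for the filtration whose $i$-th term is $G^*_{(\lceil i/k\rceil)}$. That filtration has degree $k\sigma$, and our frame, preceded by the generator of $\R$, is a Mal'cev basis for it. The Lipschitz norm of the function is moderate, as one sees by applying tameness to one factor of $\prod_l\exp(t_lX_l)$ at a time. For large $N$ the discrete average is close to the integral, and the first alternative of the theorem is excluded.

We obtain horizontal characters $(t,h)\mapsto a_it+\eta_i(\log h)$ of moderate norm. Put $u_i=a_ip+\eta_i(\log g)$. The characters lie in a finite set independent of $N$. For each polynomial $u$ which can arise, the coefficient of $\binom y\beta$ in $u(y/N)$ is $N^{-|\beta|}(\partial^\beta u(0)+o(1))$ as $N\to\infty$. When $N$ is large and $\beta\ne0$, its distance from $\Z$ is therefore its absolute value. Hence each $u_i$ is slow.

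Pull each $\eta_i$ back to $\fh$, where it vanishes on $[\fh,\fh]+\fn$. By Cramer's rule, after multiplying the character by a moderate positive integer, we can extend $\eta_i$ to an integer functional on $\fg$ of moderate norm. If some $a_i\ne0$, division by $a_i$ gives (i). If all $a_i=0$, then each $\eta_i(\log g)$ is slow, and $\xi$ annihilates the image of $\fh'_{(\sigma)}$. This gives (ii).
\end{proof}

In case (ii) the polynomials $\eta_i(\log g)$ are only slow, and we need them to be constant. An arbitrary correction of $g$ would destroy the split structure, on which \eqref{splitdeg} depends. The next lemma supplies a split correction.

\begin{lemma}\label{lem:correct}
Let $g:\R^m\to H$ be split and of degree at most $k$, where $k$ is bounded. Let $\eta_i$ be polylogarithmically many integer functionals of moderate norm such that each $\eta_i(\log g)$ is slow. Then there is a split polynomial $X:\R^m\to\fh$ of degree at most $k$ such that
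\begin{equation}\label{correct}
\eta_i(X(x))=\eta_i(\log g(x))-\eta_i(\log g(0))\qquad\text{for all $i$ and $x$.}
\end{equation}
Its coefficients are at most $e^T/\omega(T)$, for some polylogarithmic $T$.
\end{lemma}

\begin{proof}
Write $X=\sum_jX^{(j)}\circ\pi_j$, and regard the coefficients of the $X^{(j)}$ as unknowns. The condition $X(x)\in\fh$ says that $\zeta(X(x))\equiv0$ for polylogarithmically many integer functionals $\zeta$ of moderate norm. Compare coefficients of monomials in these identities and in \eqref{correct}. The result is a linear system with polylogarithmically many equations and unknowns. Its right-hand side is moderate. Each entry of its matrix is the value at $\alpha$ of an integer polynomial of bounded degree with moderate coefficients.

The system is consistent, since $\log g-\log g(0)$ is a solution. If the matrix vanishes, take $X=0$. Otherwise choose a nonzero minor of maximal order. It equals $q(\alpha)$ for an integer polynomial $q$ of polylogarithmic size $T$, so its modulus is at least $\omega(T)$. Set the unknowns outside this minor equal to zero, and solve for the others by Cramer's rule. By consistency and maximality, this solves the whole system. The numerators in Cramer's rule are moderate, so the stated bound holds after $T$ is increased.
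\end{proof}

The correction $X$ may be far from moderate, because $\omega(T)$ may be very small. We must keep this loss out of the Lipschitz constant of $F$, where it would affect the next application of Lemma~\ref{lem:step}. We do so by paying for it entirely with a change of scale.

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
We prove the following statement by induction on $\sigma\ge1$.
\begin{quote}
Let $\fh/\fn$ have step at most $\sigma$. Let $F$ be tame on $H$ and invariant under $\exp\fn$. Let $g:\R^m\to H$ be split, and let $g$ and $p$ have bounded degree. Then \eqref{large} implies that $\nd p\le(e^T/\omega(T))^C$ for some polylogarithmic $T$.
\end{quote}
The proposition is the case $\sigma=s$, $\fh=\fg$, $\fn=0$.

Apply Lemma~\ref{lem:step}. In case (i), $\nd p$ is moderate by \eqref{splitdeg}, since constants are degenerate. As $\omega\le1$, this suffices, and in particular it settles the case $\sigma=1$.

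In case (ii), let $X$ and $T$ be given by Lemma~\ref{lem:correct}. Put $\eps(x)=\exp X(x)$ and $g_1=\eps^{-1}g$. The map $g_1$ is split, has bounded degree, and takes values in $H$. Each $\eta_i\circ\log$ is a homomorphism on $H$, because $\eta_i$ annihilates $[\fh,\fh]$. So by \eqref{correct}, each $\eta_i(\log g_1)$ is constant.

Increase $T$ by a polylogarithmic amount, and divide $[0,1]^m$ into equal cubes of a side $\rho$ comparable to $(\omega(T)e^{-T})^{C_1}$, where $C_1$ is a large constant. On some cube $x_0+\rho[0,1]^m$, the modulus of the average of $e(p)F_1(g)$ is at least that of its average over $[0,1]^m$. By BCH, on this cube
\[
\eps(x)=\exp(Y(x))\,\eps(x_0),\qquad|Y(x)|\le\rho\,(e^T/\omega(T))^C,
\]
where $Y(x)\in\fh$ and $C$ is independent of $C_1$. Since $F_1$ is tame, we may choose $C_1$ so that replacing $g(x)=\eps(x)g_1(x)$ by $\eps(x_0)g_1(x)$ changes the average by at most half its modulus.

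Apply \eqref{domain} in $H$, with the frame given by Lemma~\ref{lem:frame} for the zero ideal. This yields
\[
\eps(x_0)g_1(x_0)=a\gamma,\qquad a\in H,\quad\gamma\in\Gamma\cap H,
\]
with $|\log a|$ moderate, whatever the size of $\eps(x_0)$. Define
\begin{gather*}
g'(x)=a^{-1}\eps(x_0)\,g_1(x_0+\rho x)\,\gamma^{-1},\\
F'(h)=F_1(ah),\qquad p'(x)=p(x_0+\rho x).
\end{gather*}
Then $F'(g'(x))=F_1(\eps(x_0)g_1(x_0+\rho x))$, so \eqref{large} holds for $p',F',g'$.

We check the remaining hypotheses at level $\sigma-1$, with $\fh'$ and $\fn'=\fn+\fh'_{(\sigma)}$ in place of $\fh$ and $\fn$.

The map $g'$ is split and of bounded degree. Each $\eta_i(\log g')$ is constant and $g'(0)=1$, so $g'$ takes values in $H'$.

The space $\fh'$ is moderate and contains $[\fh,\fh]+\fn$, so it is a subalgebra. The space $\fn'\subset\fh'$ is moderate. It is an ideal of $\fh$, since $[\fh,\fh_{(\sigma)}]\subset\fn$. The quotient $\fh'/\fn'$ has step at most $\sigma-1$.

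Since $\exp\fn'$ is normal in $H$, the function $F'$ inherits from $F_1$ its invariance under $\exp\fn'$. It is also tame on $H'$, because $a\exp(W)=\exp(\operatorname{Ad}_aW)\,a$ for $W\in\fh'$, and $\operatorname{Ad}_a$ has moderate norm.

The inductive hypothesis now gives $\nd{p'}\le(e^{T'}/\omega(T'))^C$ for some polylogarithmic $T'$. Translations and dilations preserve degeneracy, so $\nd p\le C\rho^{-C}\nd{p'}$. Since $\omega$ is nonincreasing, the required bound follows with $\max(T,T')$ in place of $T$. This proves Proposition~\ref{prop:induction}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
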